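\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of Stability for Dynamically\\ Priced Multiscale Transportation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Como and Maggistro on transportation networks in which traffic densities and logit path preferences evolve on different time scales under decentralized monotone tolls. The theorem states that the flows approach a neighborhood of a perturbed Wardrop equilibrium, whose radius vanishes with the update rate of the preferences. Our proof rests on two differential inequalities, one for a piecewise linear function of the densities and one for the best response gap of the preferences. It also shows that, for small update rates, the flows converge to the perturbed equilibrium itself. Cycles, infinite capacities, and links whose capacity is below the throughput are all allowed.
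\end{abstract}

\section{Introduction}
Congestion pricing aims to steer selfish drivers towards an efficient use of a road network. The static theory describes the outcome as a Wardrop equilibrium \cite{Wardrop} and shows that marginal cost tolls make it socially optimal \cite{Beckmann}. When tolls react to measured traffic, one must also ask whether the loop formed by traffic, tolls, and route choices settles at that equilibrium.

If traffic adjusts instantaneously, the answer comes from evolutionary game theory \cite{HS}. Models in which densities have their own dynamics are more delicate. Adaptive routing can then cause oscillations \cite{BP}, and the recent convergence result \cite{Garjani}, which needs no separation of time scales, concerns parallel paths and signals of small slope. For slowly updated preferences, approximate convergence on acyclic networks was established by Como, Savla, Acemoglu, Dahleh, and Frazzoli \cite{CSADF}. Como and Maggistro \cite{CM} extended that result to networks with cycles and feedback tolls. Their argument, the only one we know for this theorem, is a singular perturbation analysis \cite{Khalil} in eight lemmas. It combines an $l_1$ error for the densities with a perturbed potential for the preferences, and needs separate a priori bounds on the preferred flows, the actual flows, and the gradient of the entropy.

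In this paper, we keep the separation of time scales and change both Lyapunov functions. For the densities, we compare the total error on each set of links with a threshold that depends only on the size of the set. This shows in one step that the densities track the preferences from any initial state. For the preferences, we use the gap between the current perturbed cost and that of the best response. The gap blows up at the link capacities, so the inequality that makes it decrease also keeps the preferences feasible. Its defining inequality identifies the equilibrium and its limit as the noise vanishes.

These tools have antecedents. Thresholds indexed by the size of a set appear in the analysis of adversarial load balancing \cite{AKK}. The gap is the Lyapunov function of Hofbauer and Sandholm for stable games \cite{HS}, and the storage function in the passivity approach of \cite{PMS}. We join the two estimates by a standard small-gain argument, cf.~\cite{JTP}. Our Lemma~\ref{lem:leak} is essentially \cite[Lemma~2]{CM}, and we reprove it. No result of \cite{CM} or \cite{CSADF} is assumed.

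The paper is structured as follows. Section~\ref{sec:model} recalls the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:ext} treats perturbed best responses other than the logit, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
A prime denotes transposition for vectors and matrices, and differentiation for scalar functions. We write $\one$ for the all-one vector, $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$ for the $l_1$ norm. Exponentials of vectors are taken entrywise, and $0\log0=0$. Statement numbers in \cite{CM} refer to its arXiv version.

\section{Model description}\label{sec:model}
\subsection{Transportation network}
Let $\mc G=(\mc V,\mc E)$ be a finite directed multigraph without self-loops, in which link $i$ has tail $\theta_i$ and head $\kappa_i$. Fix an origin $o$ and a destination $d\ne o$ reachable from it. Let $\Gamma$ be the set of $o$-$d$ paths that repeat no node, and let $A\in\{0,1\}^{\mc E\times\Gamma}$ be the link-path incidence matrix. Every link is assumed to belong to some path in $\Gamma$. Given a throughput $\lambda$, a \emph{path preference} is an element of
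\[
\mc S_\lambda=\{z\in\R_+^\Gamma:\ \one'z=\lambda\},
\]
and its associated flow is $y^z=Az$.

Link $i$ has density $x_i\ge0$ and outflow $y_i=\varphi_i(x_i)$.

\begin{assumption}\label{ass}
Each $\varphi_i:\R_+\to\R_+$ is of class $C^2$, strictly increasing, and strictly concave, with $\varphi_i(0)=0$ and $\varphi_i'(0)<\infty$.
\end{assumption}

The \emph{capacity} of link $i$ is $C_i=\sup\varphi_i\in(0,\infty]$. Its \emph{latency} at flow $s\in[0,C_i)$ is
\begin{equation}\label{tau}
\tau_i(s)=\int_0^1(\varphi_i^{-1})'(\sigma s)\,\mathrm d\sigma,
\end{equation}
which equals $\varphi_i^{-1}(s)/s$ for $s>0$. The feasible flows and preferences are
\[
\mc F=\prod\nolimits_{i\in\mc E}[0,C_i),\qquad
\mc Z=\{z\in\mc S_\lambda:\ y^z\in\mc F\},
\]
and $\mc Z^\circ$ consists of the elements of $\mc Z$ with positive entries. Note that $\mc Z$ is open in $\mc S_\lambda$. Let $C^{\text{min cut}}_{o,d}$ be the least total capacity of the links leaving a set of nodes that contains $o$ but not $d$. If $0<\lambda<C^{\text{min cut}}_{o,d}$, the max-flow min-cut theorem and flow decomposition \cite{Ahuja} show that $\mc Z$, and hence $\mc Z^\circ$, is nonempty.

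\subsection{Multi-scale model of network traffic flow dynamics}
Traffic reaching a node is split in the proportions prescribed by $y^z$. For $z\in\mc S_\lambda$ with positive entries, set
\[
G_i(z)=\frac{y^z_i}{\sum_{k:\,\theta_k=\theta_i}y^z_k},\qquad
R_{ji}=\begin{cases}G_i(z)&\text{if }\theta_i=\kappa_j,\\0&\text{otherwise.}\end{cases}
\]
The rows of the routing matrix $R=R(z)$ sum to at most $1$. Tolls are set by a feedback policy $\omega:\mc F\to\R_+^{\mc E}$, so the perceived cost is $c(y)=\tau(y)+\omega(y)$. For $\beta>0$, the logit response is
\begin{equation}\label{logit}
F(y)=\frac{\lambda\exp(-\beta A'c(y))}{\one'\exp(-\beta A'c(y))}.
\end{equation}
With $y=\varphi(x)$ and update rate $\eta>0$, the closed loop is
\begin{equation}\label{dyn}
\begin{aligned}
\dot x_i&=\lambda\delta^{(o)}_{\theta_i}G_i(z)+\sum\nolimits_jR_{ji}y_j-y_i,\qquad i\in\mc E,\\
\dot z&=\eta\,(F(y)-z),
\end{aligned}
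\end{equation}
where $\delta^{(o)}_v$ is $1$ for $v=o$ and $0$ otherwise. These equations make sense whether or not $z$ is feasible. Along solutions, $x\ge0$, $\one'\dot x\le\lambda$, and $z(t)\ge e^{-\eta t}z(0)$. Hence, if $c$ is locally Lipschitz, each initial condition in $\mc Z^\circ\times\R_+^{\mc E}$ determines a unique solution for all $t\ge0$.

\section{Problem statement and main results}\label{sec:main}
We are interested in the long-run behavior of \eqref{dyn} under the following policies.

\begin{definition}
A policy $\omega$ is \emph{decentralized and monotone} if each $\omega_i$ is a nondecreasing function of $y_i$ alone.
\end{definition}

By Assumption~\ref{ass}, $(\varphi_i^{-1})'$ is positive, strictly increasing, and of class $C^1$. By \eqref{tau}, so is $\tau_i$. If $C_i$ is finite, then $\tau_i(s)=\varphi_i^{-1}(s)/s\to\infty$ as $s\uparrow C_i$. Thus a Lipschitz decentralized monotone policy has the following property, which is all that we shall use.

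\smallskip\noindent\textbf{(P)} \emph{Each $c_i$ is a positive, strictly increasing, locally Lipschitz function of $y_i\in[0,C_i)$, and tends to infinity at $C_i$ if $C_i$ is finite.}\smallskip

\begin{definition}
A flow $y=y^z$ with $z\in\mc Z$ is a \emph{generalized Wardrop equilibrium} if $z$ is supported on the paths $\gamma$ that minimize $(A'c(y))_\gamma$. Equivalently,
\begin{equation}\label{VI}
(y-y^\alpha)'c(y)\le0\qquad\forall\alpha\in\mc S_\lambda.
\end{equation}
\end{definition}

There is at most one such flow: adding \eqref{VI} for two equilibria $y,\tilde y$ gives $(y-\tilde y)'(c(y)-c(\tilde y))\le0$, so $y=\tilde y$. We denote it by $y^{(\omega)}$. Its existence will come out of the proof.

The next statement is \cite[Theorem~1]{CM}, supplemented by (a) and (b).

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, let $0\le\lambda<C^{\text{min cut}}_{o,d}$, and let $\omega$ be Lipschitz, decentralized, and monotone. For each $\beta>0$ there is a flow $y^{(\omega,\beta)}\in\mc F$ such that, for every initial condition $(z(0),x(0))\in\mc Z^\circ\times\R_+^{\mc E}$, the solution of \eqref{dyn} satisfies
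\begin{equation}\label{main}
\limsup_{t\to\infty}\|y(t)-y^{(\omega,\beta)}\|\le\bar\delta(\eta),\qquad\eta>0,
\end{equation}
where $\bar\delta:(0,\infty)\to\R_+$ is nondecreasing and $\bar\delta(\eta)\to0$ as $\eta\to0$. Furthermore,
\begin{equation}\label{limit}
\lim_{\beta\to\infty}y^{(\omega,\beta)}=y^{(\omega)}.
\end{equation}
In addition:
\begin{enumerate}
\item[(a)] $\bar\delta$ can be chosen to vanish on an interval $(0,\eta^*]$;
\item[(b)] one such $\bar\delta$ serves all initial conditions if $\lambda<\min_iC_i$, and in general all those in any given compact set.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:unif}
The proof in \cite{CM} constructs $\bar\delta$ independently of the initial condition. To do so it assumes that the responses lie in a closed subset of $\mc Z$; see \cite[Lemma~4]{CM}. For the logit map this means $\lambda<\min_iC_i$, a restriction made explicit in \cite{CSADF}. Under the same assumption we obtain the same independence, in (b) for the logit and in Proposition~\ref{prop} for general perturbations. Theorem~\ref{thm} also covers the logit with $\min_iC_i\le\lambda$, where that assumption fails. In this additional case our $\eta^*$ depends on the initial condition, and we do not know whether the dependence can be removed.
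\end{remark}

Marginal cost tolls need not be Lipschitz, but they are covered by the same proof.

\begin{corollary}
The conclusions of Theorem~\ref{thm} hold for $\omega_i(y_i)=y_i\tau_i'(y_i)$. In this case $y^{(\omega)}$ minimizes the total latency $\sum_iy_i\tau_i(y_i)$ among feasible $o$-$d$ flows of throughput $\lambda$.
\end{corollary}
\begin{proof}
Here $c_i=(\varphi_i^{-1})'\ge\tau_i$, so (P) holds. As $c$ is the gradient of the convex total latency, \eqref{VI} says that $y^{(\omega)}$ minimizes it over $\{y^z:z\in\mc Z\}$. Any other feasible $o$-$d$ flow is obtained by adding flow on cycles, which increases the total latency.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}
If $\lambda=0$, then $\mc Z^\circ$ is empty and we take $y^{(\omega,\beta)}=y^{(\omega)}=0$. So let $\lambda>0$. Put $n=|\mc E|$ and $\ell=\max_i\varphi_i'(0)$. For $z\in\mc Z$, put
\[
x^z=\varphi^{-1}(y^z),\qquad\rho=\|x-x^z\|.
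\]
Since $y^z$ is conserved at the nodes, the right-hand side of the density equation vanishes at $y=y^z$. Therefore
\begin{equation}\label{err}
\dot x=(R'-I)(y-y^z),\qquad\|\dot z\|\le2\lambda\eta.
\end{equation}
Once a compact set $\mc K\subseteq\mc Z$ is given, $K$ denotes a positive constant that may change from line to line. It depends only on $\mc K$, the network, $\lambda$, $\omega$, and $\beta$, and never on $\eta$ or on the solution.

We begin with the densities. The first lemma says that every set of links leaks.

\begin{lemma}\label{lem:leak}
Let $z\in\mc S_\lambda$ have positive entries. Every nonempty $\mc U\subseteq\mc E$ contains a link $j$ with $\sum_{i\in\mc U}R_{ji}\le1-1/n$.
\end{lemma}
\begin{proof}
Let $\mc H$ be the set of heads of the links in $\mc U$. If $d\in\mc H$, take $j$ with head $d$; its row of $R$ is zero. Otherwise, let $q>0$ be the largest flow that $y^z$ sends through a node of $\mc H$. Each path through that node must leave $\mc H$, and it does so on a link outside $\mc U$. Hence
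\[
q\le\sum_{v\in\mc H}\ \sum_{i\notin\mc U:\,\theta_i=v}y_i^z
\le q\sum_{v\in\mc H}\ \sum_{i\notin\mc U:\,\theta_i=v}G_i(z).
\]
As $|\mc H|\le n$, the last inner sum is at least $1/n$ for some $v$. Take $j\in\mc U$ with head $v$.
\end{proof}

The next lemma applies this to the set of links with the largest errors. It places no restriction on how fast $R=R(z(t))$ varies.

\begin{lemma}\label{lem:thr}
Let $\mc I\subseteq\mc E$, let $b>0$, and let $\psi:\R_+\to\R_+$ be nondecreasing. Suppose that $e,u:[t_0,t_1]\to\R^{\mc I}$, with $e$ of class $C^1$, satisfy for all $i\in\mc I$
\begin{gather*}
\dot e_i\le\sum\nolimits_{j\in\mc I}R_{ji}u_j-u_i+b,\\
\psi(e_i)\le u_i\le\ell e_i\ \text{ if }e_i\ge0,\qquad u_i\le0\ \text{ if }e_i<0.
\end{gather*}
Let $a_1,\dots,a_n>0$ and $a_{n+1}=0$ be such that
\begin{equation}\label{thr}
\psi(a_k)\ge n^2(\ell a_{k+1}+2b),\qquad1\le k\le n.
\end{equation}
Then $e_i(t)\le a_1$ for all $i\in\mc I$ and $t_0+\|e(t_0)\|_1/b\le t\le t_1$.
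\end{lemma}
\begin{proof}
Consider
\[
V=\max_{\mc U\subseteq\mc I}\Big\{\sum\nolimits_{i\in\mc U}e_i-(a_1+\dots+a_{|\mc U|})\Big\},
\]
where the empty set contributes $0$. Suppose $V>0$, and let $\mc U$ be a maximizer, of size $k\ge1$. Removing or adding a link cannot increase the expression in braces, so $e_j\ge a_k$ on $\mc U$ and $e_j\le a_{k+1}$ on $\mc I\setminus\mc U$. Writing $r_j=\sum_{i\in\mc U}R_{ji}\in[0,1]$, we get from Lemma~\ref{lem:leak} and \eqref{thr}
\begin{align*}
\sum_{i\in\mc U}\dot e_i
&\le-\sum_{j\in\mc U}(1-r_j)u_j+\sum_{j\in\mc I\setminus\mc U}r_ju_j+nb\\
&\le-\psi(a_k)/n+n\ell a_{k+1}+nb\le-b.
\end{align*}
Since $V$ is a maximum of finitely many $C^1$ functions, $\dot V\le-b$ almost everywhere on $\{V>0\}$. As $V(t_0)\le\|e(t_0)\|_1$, we have $V=0$ from time $t_0+\|e(t_0)\|_1/b$ on. Taking $\mc U=\{i\}$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:track}
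The solutions of \eqref{dyn} have the following properties.
\begin{enumerate}
\item[(i)] $\limsup_t\|y(t)\|\le M$, for a constant $M$ that depends neither on $\eta$ nor on the initial condition.
\item[(ii)] For each compact $\mc K\subseteq\mc Z$ there is $K$ such that, if $0<b\le1/K$, and if $z\in\mc K$ and $\|\dot z\|\le b$ on $[t_0,t_1]$, then
\[
\rho(t)\le Kb\quad\text{for}\quad t_0+K(1+\|x(t_0)\|)/b\le t\le t_1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $y_i<C_i$, only the set $\mc I$ of links of infinite capacity needs attention. Apply Lemma~\ref{lem:thr} on $\mc I$ with $e=x$, $u=y$, $b=\lambda+\sum_{j\notin\mc I}C_j$, and $\psi=\min_{i\in\mc I}\varphi_i$. As $\psi$ is unbounded, \eqref{thr} can be solved successively for $a_n,\dots,a_1$. Then $y_i\le\ell a_1$ eventually.

(ii) Let $m=\min\{\varphi_i'(x_i^z+1):i\in\mc E,\,z\in\mc K\}>0$. Then $|\dot x^z_i|\le\tilde b:=\|A\|b/m$. By \eqref{err} and concavity, Lemma~\ref{lem:thr} applies, for either sign, with $\mc I=\mc E$,
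\[
e=\pm(x-x^z),\quad u=\pm(y-y^z),\quad\psi(a)=m\min\{a,1\},
\]
and $\tilde b$ in place of $b$. Define $a_k=n^2(\ell a_{k+1}+2\tilde b)/m$. These numbers are fixed multiples of $b$, so for small $b$ they are at most $1$ and satisfy \eqref{thr}. Since $x^z$ is bounded on $\mc K$, the claim follows.
\end{proof}

\begin{remark}
The plain $l_1$ error would not suffice. For two links in series with $y_1>y_2>\lambda$, the derivative of $\|x-x^z\|_1$ is $\lambda-y_2$, which can be arbitrarily small while $y_1-\lambda$ stays fixed. Thus the estimate in \cite[Lemma~3]{CM} does not hold as stated. Lemma~\ref{lem:thr} takes its place.
\end{remark}

We now turn to the preferences. Let
\[
h(\alpha)=\beta^{-1}\sum\nolimits_\gamma\alpha_\gamma\log\alpha_\gamma,\qquad
g(\alpha,y)=\alpha'A'c(y)+h(\alpha).
\]
On $\mc S_\lambda$, the function $h$ has oscillation $\lambda\beta^{-1}\log|\Gamma|$ and is strongly convex with modulus $1/(\beta\lambda)$. By the Lagrange condition, $F(y)$ is the minimizer of $g(\cdot,y)$ on $\mc S_\lambda$. Define the \emph{gap}
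\begin{equation}\label{gap}
\Delta(z)=g(z,y^z)-g(F(y^z),y^z),\qquad z\in\mc Z.
\end{equation}
It is continuous and nonnegative, and by minimality
\begin{equation}\label{low}
\Delta(z)\ge(y^z-y^\alpha)'c(y^z)+h(z)-h(\alpha),\quad\alpha\in\mc S_\lambda.
\end{equation}
For $\alpha\in\mc Z$, adding the same inequality with $z$ and $\alpha$ exchanged gives
\begin{equation}\label{sym}
\Delta(z)+\Delta(\alpha)\ge(y^z-y^\alpha)'(c(y^z)-c(y^\alpha)).
\end{equation}

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(i)] For fixed $\alpha\in\mc Z$, the function $z\mapsto(y^z-y^\alpha)'c(y^z)$ on $\mc Z$ has compact sublevel sets. So does $\Delta$.
\item[(ii)] Let $\mc K\subseteq\mc Z$ be compact. Along solutions, at almost all times at which $z\in\mc K$ and $\rho\le1$,
\begin{align}
\dot\Delta&\le-\eta\Delta+K\rho\,(\eta\rho+\|\dot z\|),\label{slow}\\
\|\dot z\|&\le K\eta\,(\rho+\sqrt\Delta).\label{speed}
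\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The summand $(y_i^z-y_i^\alpha)c_i(y_i^z)$ is at least $-y_i^\alpha c_i(y_i^\alpha)$, and by (P) it tends to infinity as $y_i^z$ approaches a finite capacity. Hence sublevel sets stay away from the capacities, and are compact by continuity. The claim for $\Delta$ follows from \eqref{low}.

(ii) Write $p=c(y^z)$, $F_0=F(y^z)$, and $F_1=F(y)$. Up to an additive constant, $g(F_0,y^z)=-\lambda\beta^{-1}\log\one'\exp(-\beta A'p)$, whose gradient in $p$ is $AF_0$. Since $p$ is locally Lipschitz in time, almost everywhere
\[
\dot\Delta=(A'p+\nabla h(z))'\dot z+(z-F_0)'A'\dot p.
\]
By convexity and $\dot z=\eta(F_1-z)$, the first term is at most $\eta$ times
\begin{align*}
g(F_1,y^z)-g(z,y^z)&=-\Delta+g(F_1,y^z)-g(F_0,y^z)\\
&\le-\Delta+(F_1-F_0)'A'(p-c(y)),
\end{align*}
where we used $g(F_1,y)\le g(F_0,y)$. In the second term, substitute $z=F_1-\dot z/\eta$ and note that $(A\dot z)'\dot p\ge0$, because each $c_i$ is increasing. This gives
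\begin{equation}\label{key}
\dot\Delta\le-\eta\Delta+(F_1-F_0)'A'\big(\eta(p-c(y))+\dot p\big).
\end{equation}
For $z\in\mc K$ and $\rho\le1$, both $y$ and $y^z$ lie in a fixed compact subset of $\mc F$, where $c$ and $F$ are Lipschitz. Thus $\|F_1-F_0\|$ and $\|p-c(y)\|$ are at most $K\rho$, and $\|\dot p\|\le K\|\dot z\|$. This proves \eqref{slow}. Strong convexity gives $\|F_0-z\|^2\le2\beta\lambda\Delta$, and \eqref{speed} follows from $\|\dot z\|\le\eta\|F_1-F_0\|+\eta\|F_0-z\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\emph{Step 1: for small $\eta$, the preferences stay in a compact set $\mc K\subseteq\mc Z$.} If $\lambda<\min_iC_i$, take $\mc K=\mc Z=\mc S_\lambda$, whatever $\eta$ and the initial condition.

In general, choose $r$ with $\Delta(z(0))\le r$ and $\|x(0)\|\le r$, and let $\mc K=\{\Delta\le r+2\}$. By Lemma~\ref{lem:gap}(i), $\mc K$ is compact, so $z$ cannot leave it before $\Delta$ reaches $r+2$. Suppose that this first happens at a finite time $T$. Let $b>0$ be small and $\eta\le b/(2\lambda)$. By Lemma~\ref{lem:track}(ii), $\rho\le Kb\le1$ for $t^*\le t\le T$, where $t^*=K(1+r)/b$. At these times, \eqref{slow} and \eqref{err} give
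\[
\dot\Delta\le\eta(Kb-\Delta)\le\eta(1-\Delta),
\]
once $b$ is fixed small enough, depending only on $\mc K$. Up to time $t^*$, the vector $z$ moves by at most $2\lambda\eta t^*$. Since $\Delta$ is uniformly continuous on $\mc K$, we have $\Delta\le r+1$ on $[0,\min\{t^*,T\}]$ for all $\eta$ below a bound that depends on the initial condition only through $r$. The differential inequality preserves $\Delta\le r+1$ up to time $T$, a contradiction.

\emph{Step 2: for small $\eta$, both $\rho$ and $\Delta$ tend to zero.} Let $\nu=\limsup_t\|\dot z\|\le2\lambda\eta$, with $\eta\le1$ small in terms of $\mc K$. Applying Lemma~\ref{lem:track}(ii) with $b\downarrow\nu$, and then \eqref{slow}, we find
\[
\limsup_{t\to\infty}\rho\le K\nu,\qquad
\limsup_{t\to\infty}\Delta\le K\nu^2/\eta.
\]
Now \eqref{speed} yields $\nu\le K\sqrt\eta\,\nu$. For $K\sqrt\eta<1$ this forces $\nu=0$, so $\rho\to0$ and $\Delta\to0$.

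\emph{Step 3: proof of \eqref{main}.} Since $\mc Z^\circ$ is nonempty, Steps 1 and 2 apply to at least one solution, and so $\Delta$ has a zero $z^\beta\in\mc Z$. Fix it and set $y^{(\omega,\beta)}=Az^\beta$. By \eqref{sym} with $\alpha=z^\beta$ and strict monotonicity of the $c_i$, along any solution $\Delta\to0$ implies $y^z\to y^{(\omega,\beta)}$. Let $\eta^*>0$ be small enough for Steps 1 and 2. Then $y(t)\to y^{(\omega,\beta)}$ for all $\eta\le\eta^*$. By Lemma~\ref{lem:track}(i), \eqref{main} holds with
\[
\bar\delta(\eta)=\begin{cases}0&\text{if }\eta\le\eta^*,\\ M+\|y^{(\omega,\beta)}\|&\text{if }\eta>\eta^*.\end{cases}
\]
This proves (a). It also proves (b), because $\eta^*$ depends on the initial condition only through $r$, and not at all when $\lambda<\min_iC_i$.

\emph{Step 4: proof of \eqref{limit}.} Since $\Delta(z^\beta)=0$, \eqref{low} gives
\[
(y^{(\omega,\beta)}-y^\alpha)'c(y^{(\omega,\beta)})\le\lambda\beta^{-1}\log|\Gamma|\qquad\forall\alpha\in\mc S_\lambda.
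\]
Fixing one $\alpha\in\mc Z$ and using Lemma~\ref{lem:gap}(i), we see that the $z^\beta$ with $\beta\ge1$ lie in a compact subset of $\mc Z$. As $\beta\to\infty$, the flow associated with any limit point satisfies \eqref{VI}. Hence $y^{(\omega)}$ exists, and by its uniqueness $y^{(\omega,\beta)}\to y^{(\omega)}$. \qed

\section{Extensions of the results}\label{sec:ext}
The papers \cite{CSADF,CM} also consider responses that are feasible by construction. Let $\mc Z_h\subseteq\mc Z$ be compact and convex, with nonempty interior in the hyperplane $\one'z=\lambda$. Let $h:\mc Z_h\to\R$ be continuous, strictly convex, and differentiable in the interior, with a gradient whose norm tends to infinity at the boundary. Replace \eqref{logit} by the minimizer $F(y)$ of $g(\cdot,y)$ over $\mc Z_h$. This minimizer is unique, interior, and continuous in $y$. The same estimates then give a bound independent of the initial condition, for every throughput below the min-cut capacity.

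\begin{proposition}\label{prop}
In this setting there are $y^{(\omega,h)}\in\mc F$ and a nondecreasing $\bar\delta:(0,\infty)\to\R_+$, with $\bar\delta(\eta)\to0$ as $\eta\to0$, such that
\[
\limsup_{t\to\infty}\|y(t)-y^{(\omega,h)}\|\le\bar\delta(\eta)
\]
for all $\eta>0$ and all solutions starting in $\mc Z^\circ\times\R_+^{\mc E}$. If $\sup|h_k|\to0$ and $\mc Z_{h_k}$ tends to the closure of $\mc Z$ in the Hausdorff metric, then $y^{(\omega,h_k)}\to y^{(\omega)}$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:leak}--\ref{lem:track} do not use the form of $F$. The distance from $z(t)$ to $\mc Z_h$ decays at least as fast as $e^{-\eta t}$. So $z(t)$ eventually stays in a fixed compact neighborhood $\mc K\subseteq\mc Z$ of $\mc Z_h$, and $\limsup_t\rho\le K\eta$ for small $\eta$. Then $F(y(t))$ eventually stays in a compact convex subset of the interior of $\mc Z_h$, and hence $z(t)$ is eventually interior too.

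Define $\Delta$ on $\mc Z_h$ by \eqref{gap}. Inequalities \eqref{low} and \eqref{sym} hold for $\alpha\in\mc Z_h$. So does \eqref{key}: the minimum of $\alpha'A'p+h(\alpha)$ over $\mc Z_h$ is concave in $p$, and has gradient $AF_0$ because the minimizer is unique. Since $\|\dot p\|\le K\eta$, we obtain
\[
\limsup_{t\to\infty}\Delta\le K\limsup_{t\to\infty}\|F(y)-F(y^z)\|.
\]
By uniform continuity of $F$ on compact sets, this tends to zero with $\eta$, uniformly over solutions. Brouwer's theorem gives $z^h\in\mc Z_h$ with $z^h=F(Az^h)$, that is, $\Delta(z^h)=0$. Set $y^{(\omega,h)}=Az^h$, and let $\bar\delta(\eta)$ be the supremum of $\limsup_t\|y(t)-y^{(\omega,h)}\|$ over all solutions with update rate at most $\eta$. It is finite by Lemma~\ref{lem:track}(i), and tends to zero by \eqref{sym}.

Finally, write $y^k=y^{(\omega,h_k)}$ and choose $\tilde y^k\in A\mc Z_{h_k}$ converging to $y^{(\omega)}$. By \eqref{low}, $(y^k-\tilde y^k)'c(y^k)\le2\sup|h_k|$. By \eqref{VI}, $\liminf_k(y^k-\tilde y^k)'c(\tilde y^k)\ge0$. Subtracting, we get $(y^k-\tilde y^k)'(c(y^k)-c(\tilde y^k))\to0$, and strict monotonicity gives $y^k\to y^{(\omega)}$.
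\end{proof}

\section{Conclusion}\label{sec:concl}
We have derived the stability theorem of \cite{CM} from a tracking estimate for the densities and a decay estimate for the best response gap. Combining them shows that, under the logit response with slow updates, the flows converge exactly to the perturbed equilibrium. It remains open whether a single threshold on the update rate serves all initial conditions when some link capacity does not exceed the throughput.

\end{document}
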